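\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Zgr}{Z_{\mathrm{gr}}}
\newcommand{\chr}{\operatorname{char}}

\title[Hopf actions and the Snashall--Solberg conjecture]{Hopf actions and the Snashall--Solberg conjecture for symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hochschild cohomology of a finite dimensional symmetric algebra need not be finitely generated modulo nilpotence. This disproves the Snashall--Solberg conjecture for self-injective algebras, as well as Hermann's Gerstenhaber version of the conjecture. Our examples are local and Koszul, and they exist over every field which is not algebraic over a finite field. They come from a general construction which realizes rings of polynomial invariants as Hochschild cohomology rings modulo nilpotence. As a second application of twisting by unipotent automorphisms we find, over any field, a Frobenius algebra whose Hochschild cohomology has no Batalin--Vilkovisky structure.
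\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $A$ be a finite dimensional $k$-algebra. Write $\N$ for the ideal in $HH^\bullet(A)$ generated by the homogeneous nilpotent classes. The quotient $HH^\bullet(A)/\N$ is a commutative ring, and the support varieties of Snashall and Solberg live in its spectrum. In~\cite{SS} they conjectured that this ring is always finitely generated.

The conjecture holds for group algebras, for self-injective algebras of finite representation type over an algebraically closed field~\cite{GSS1}, and for monomial algebras~\cite{GSS2}. Xu disproved it in general~\cite{xu}, and Snashall extended his example to every characteristic~\cite{snashall}. Xu's algebra is not self-injective, however. Self-injective algebras are the main setting for support varieties~\cite{EHSST}. They are also the setting of the Etingof--Ostrik conjecture, which Bergh has shown to be equivalent to a finiteness statement for Hochschild cohomology~\cite{bergh}.

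In another direction, Hermann proposed to repair the conjecture by enlarging $\N$ so that it is closed under the Gerstenhaber bracket~\cite{hermann}. One can ask here for an ideal $I$ with $[I,I]\subset I$, or for one with $[I,HH^\bullet(A)]\subset I$. We call the smallest such homogeneous ideals containing $\N$ the {\it weak} and the {\it strong closure} of $\N$. To our knowledge, neither the self-injective case nor Hermann's version has been settled before. We show that both fail.

\begin{theorem}[=\ref{thm:counter}]\label{thm:A}
Suppose $k$ is not algebraic over a finite field. There is a finite dimensional local symmetric Koszul algebra $A$ for which $HH^\bullet(A)/\N$ is not finitely generated, and for which $\N$ is its own weak closure. Furthermore,
\begin{enumerate}
\item in characteristic $0$, one can choose $A$ so that $\Ext_A^\bullet(k,k)$ is a Noetherian domain of polynomial growth;
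\item in positive characteristic, one can choose $A$ so that $\N$ is its own strong closure.
\end{enumerate}
\end{theorem}

Our computation of centers is related to Negron's analysis of smash products~\cite{negron}. For a finite dimensional Hopf algebra $H$ acting on an algebra $R$, he shows that $HH^\bullet(R,R\ast H)$ is a braided commutative algebra, from which the Hochschild cohomology of $R\ast H$ is obtained by taking derived invariants. For a group algebra, braided commutativity forces the twisted sector $HH^\bullet(R,Rg)$ to be annihilated by all classes $(1-g)\cdot Y$. In short, the twisted sectors are small, and what is left is a ring of invariants.

We work with an {\it infinite} group, where rings of invariants can behave badly. The smash product is then of no direct use in the study of finite dimensional algebras. We therefore replace the factor $H$ by a Koszul $H$-comodule algebra $S$, and pass to the Koszul dual of $R\ast S$. The dual is finite dimensional, and it still remembers the group. This leads to the following result, in which $(-)^\ev$ denotes the even degree subring (or the whole ring, in characteristic $2$).

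\begin{theorem}[=\ref{thm:realize}]\label{thm:B}
Let $k$ be any field and $V$ be a vector space of odd dimension. Take $g_1,\dots,g_r\in \SL(V)$ and $\delta_1,\dots,\delta_q\in\mathfrak{sl}(V)$. There is a finite dimensional local symmetric Koszul algebra $A$ with
\[
HH^\bullet(A)/\N\cong\{f\in\Sym(V):\ g_i\cdot f=f\text{ and }\delta_j\cdot f=0\text{ for all }i,j\}^\ev.
\]
\end{theorem}

The first assertion of Theorem \ref{thm:A} then follows from Nagata's solution of Hilbert's fourteenth problem. The derivations $\delta_j$ are what give part (2).

Twisting by automorphisms has a second use. Tradler showed that the Hochschild cohomology of a symmetric algebra is a Batalin--Vilkovisky algebra~\cite{tradler}. Lambre, Zhou and Zimmermann extended this to Frobenius algebras with semisimple Nakayama automorphism~\cite{LZZ} (see also~\cite{volkov}), and asked whether the hypothesis is needed. When $g$ is unipotent, a nonzero class $(1-g)\cdot Y$ can be $g$-invariant. We use such a class to prove

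\begin{theorem}[=\ref{thm:BV}]\label{thm:C}
Over any field there is a local Frobenius algebra, of dimension $4$ or $8$, whose Hochschild cohomology has no Batalin--Vilkovisky operator generating the Gerstenhaber bracket.
\end{theorem}

Several of our ingredients have a history. The relation between $HH^\bullet(A)/\N$ and the graded center of the Koszul dual is due to Buchweitz, Green, Snashall and Solberg~\cite{BGSS}. Nagata's examples have long been used to produce enveloping algebras whose centers are not finitely generated (see~\cite{dixmier}). Twists of infinite order appear in the answer to Happel's question~\cite{BGMS}, and twists by bicharacters are analyzed in~\cite{BO,BW}. A bicharacter acts diagonally, whereas our examples depend on actions which are not diagonalizable. We use the degree $0$ case of the annihilation result of~\cite{negron} in Proposition \ref{prop:poly}. Since our Hopf algebras are infinite dimensional, we verify this case directly.

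Two cases are not settled here: fields algebraic over a finite field, and the strong closure in characteristic $0$. See Remark \ref{rem:left}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

\subsection{Conventions}
Unadorned tensor products are over $k$. The letter $H$ always denotes a cocommutative Hopf algebra, possibly infinite dimensional. Its counit is $\epsilon$ and its antipode is $\kappa$, so that $\kappa^2=id$. We write $s_{-1}\ox s_0$ for a left coaction and $s_0\ox s_1$ for a right coaction, with summation understood.

For a graded algebra $B$, the graded center $\Zgr(B)$ is spanned by the homogeneous $z$ with $zb=(-1)^{|z||b|}bz$ for all homogeneous $b$. A graded derivation is a homogeneous map $D$ with $D(bb')=D(b)b'+(-1)^{|D||b|}bD(b')$.

\subsection{Koszul duality}\label{sect:koszul}
We use the following standard facts~\cite{PP}. An algebra with a quadratic Gr\"obner basis is Koszul. If $B$ is Koszul then so is its quadratic dual $A=B^!$, the Hilbert series satisfy $h_A(t)h_B(-t)=1$, and $\Ext_A^\bullet(k,k)\cong B^{op}$.

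Suppose $B$ is Koszul and $A=B^!$ is finite dimensional. Regard $B$ as a dg algebra with zero differential and generators in degree $1$. Let $\mathbb H^s(B)$ be the part of its Hochschild cohomology computed by sums of homogeneous cochains $B^{\ox s}\to B$, with the usual Koszul signs. Such a cochain of degree $j$ has total degree $s+j$. A theorem of Keller~\cite{keller} (see also~\cite{herscovich}) gives an isomorphism of Gerstenhaber algebras
\begin{equation}\label{eq:keller}
HH^\bullet(A)\cong\bigoplus_{s\geq 0}\mathbb H^s(B),
\end{equation}
where the right side carries its total grading.

We have $\mathbb H^0(B)=\Zgr(B)$, and $\mathbb H^1(B)$ is the space of graded derivations modulo inner ones. The cup product maps $\mathbb H^s\ox\mathbb H^{s'}$ to $\mathbb H^{s+s'}$, and the bracket maps it to $\mathbb H^{s+s'-1}$. Up to sign, the bracket of $\mathbb H^1$ with $\mathbb H^0$ is the action of derivations on the graded center.

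\begin{lemma}\label{lem:nil}
Take $A$ and $B$ as above, and suppose that $\Zgr(B)$ is a domain.
\begin{enumerate}
\item There is an isomorphism $HH^\bullet(A)/\N\cong\Zgr(B)$, and $[\N,\N]\subset\N$.
\item If all graded derivations of $B$ vanish on $\Zgr(B)$, then $[\N,HH^\bullet(A)]\subset\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul bimodule resolution of $B$ has finite length, since $A$ is finite dimensional. So $\mathbb H^s(B)=0$ for large $s$, and the homogeneous ideal $\bigoplus_{s\geq 1}\mathbb H^s(B)$ is nilpotent. The quotient by this ideal is the domain $\Zgr(B)$. Hence (\ref{eq:keller}) identifies it with $\N$.

If $s,s'\geq 1$ then $s+s'-1\geq 1$, which gives (1). For $s\geq 1$, the bracket of $\mathbb H^s$ with $\mathbb H^{s'}$ can leave $\N$ only when $s=1$ and $s'=0$. This gives (2).
\end{proof}

\subsection{Nagata's examples}
For $a\in k^m$ let $u(a)$ be the linear automorphism of $k[x_1,\dots,x_m,y_1,\dots,y_m]$ given by
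\[
u(a)\cdot x_i=x_i,\qquad u(a)\cdot y_i=y_i+a_ix_i.
\]

\begin{theorem}[\cite{nagata,steinberg}, see also \cite{totaro}]\label{thm:nagata}
Suppose $k$ is not algebraic over a finite field. There are an integer $m$ and a linear subspace $\mathfrak a\subset k^m$ such that the algebra
\[
T=\{f\in k[x_1,\dots,x_m,y_1,\dots,y_m]:\ u(a)\cdot f=f\text{ for all }a\in\mathfrak a\}
\]
is not finitely generated.
\end{theorem}

\begin{lemma}\label{lem:even}
Let $C$ be a commutative graded domain over $k$. If $C^\ev$ is finitely generated, then so is $C$.
\end{lemma}

\begin{proof}
Suppose $C\neq C^\ev$. Multiplication by a nonzero element of odd degree identifies the odd part of $C$ with an ideal in the Noetherian ring $C^\ev$. So $C$ is a finite module over $C^\ev$.
\end{proof}

\section{Smash products with comodule algebras and their Koszul duals}
\label{sect:smash}

Fix an $H$-module $V$ of dimension $n$ such that $H$ acts trivially on $\bigwedge^nV$. Take $R=\Sym(V)$. This is an $H$-module algebra, because $H$ is cocommutative. For any left $H$-comodule algebra $S$ we let $R\ast S$ denote the space $R\ox S$ with the associative multiplication
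\[
(rs)(r's')=r(s_{-1}\cdot r')s_0s'.
\]
When $S=H$ this is the ordinary smash product. In this section we choose $S$ so that the Koszul dual of $R\ast S$ is a symmetric algebra.

\subsection{Admissible comodule algebras}
Let $U$ be a finite dimensional left $H$-comodule, with basis $\{u_i\}$ and coaction $u_i\mapsto\sum_jc_{ij}\ox u_j$. A subcomodule $W\subset U\ox U$ determines a quadratic comodule algebra $S=k\langle U\rangle/(W)$. Let $\{\xi_i\}$ be the dual basis of $U^\ast$. The formula $\xi_j\mapsto\sum_i\xi_i\ox c_{ij}$ makes $S^!$ a right $H$-comodule algebra.

\begin{definition}
We call $S$ {\it admissible of dimension $e$} if the following hold.
\begin{enumerate}
\item[(a)] $S$ has a quadratic Gr\"obner basis, for a degree-lexicographic order.
\item[(b)] $S^!$ vanishes above degree $e$, and $S^!_e$ is a one dimensional trivial comodule.
\item[(c)] The products $S^!_i\ox S^!_{e-i}\to S^!_e$ are perfect pairings, and $ss'=(-1)^{i(e-i)}s's$ for $s\in S^!_i$ and $s'\in S^!_{e-i}$.
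\end{enumerate}
\end{definition}

\begin{example}\label{ex:poly}
Let $\Gamma$ be the free abelian group on $g_1,\dots,g_r$, and put $g_0=(g_1\cdots g_r)^{-1}$. Take $H=k\Gamma$ and $S=k[z_0,\dots,z_r]$, with coaction $z_i\mapsto g_i\ox z_i$. Then $S^!$ is an exterior algebra, and its top component has $\Gamma$-degree $g_0\cdots g_r=1$. So $S$ is admissible of dimension $r+1$.
\end{example}

\begin{example}\label{ex:free}
Let $X$ be a nonzero finite dimensional left comodule, with basis $\{v_i\}$ and coaction $v_i\mapsto\sum_jc_{ij}\ox v_j$. Give $X^\ast$ the coaction $v_i^\ast\mapsto\sum_j\kappa(c_{ji})\ox v_j^\ast$. Take
\[
U=X\oplus X^\ast\oplus kb\oplus kb',
\]
with $b$ and $b'$ coinvariant. Let $W$ be spanned by
\[
w=\sum_i(v_i\ox v_i^\ast-v_i^\ast\ox v_i)+b\ox b'-b'\ox b.
\]
We have $\sum_i\kappa(c_{ji})c_{il}=\delta_{jl}$. Since $\kappa^2=id$, we also have $\sum_ic_{ij}\kappa(c_{li})=\delta_{jl}$. So $w$ is coinvariant.

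Order the generators so that $v_1$ is the largest. The leading word of $w$ is then $v_1v_1^\ast$, which has no overlap with itself. Hence $w$ is a Gr\"obner basis, and the words which avoid $v_1v_1^\ast$ form a basis of $S$. We call these words {\it normal}. Counting them gives $h_S(t)=(1-(\dim U)t+t^2)^{-1}$. It follows that $S^!=k\oplus U^\ast\oplus W^\ast$, and the product $U^\ast\ox U^\ast\to W^\ast$ is the symplectic form $w$. So $S$ is admissible of dimension $2$.
\end{example}

\subsection{The Koszul dual is symmetric}
We grade $R\ast S$ by placing both $V$ and $U$ in degree $1$. It has a second grading, the {\it $S$-degree}, in which $V$ has degree $0$ and $U$ has degree $1$.

\begin{proposition}\label{prop:sym}
Let $S$ be admissible of dimension $e$, and take $B=R\ast S$.
\begin{enumerate}
\item $B$ is Koszul, and $A=B^!$ is a local algebra of dimension $2^n\dim S^!$.
\item If $n+e$ is odd, then $A$ is a symmetric algebra.
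\end{enumerate}
\end{proposition}

\begin{proof}
(1) The algebra $B$ satisfies the relations of $R$, the relations of $S$, and the relations
\begin{equation}\label{eq:mixed}
u_iv=\sum_j(c_{ij}\cdot v)u_j,\qquad v\in V.
\end{equation}
Order the generators so that those in $U$ are larger than those in $V$. The leading word of (\ref{eq:mixed}) is $u_iv$. A word avoids all of the leading words exactly when it is an ordered monomial in $R$ followed by a reduced word in $S$. These words form a basis of $B=R\ox S$. Thus the relations are a quadratic Gr\"obner basis, and $B$ is Koszul. We get $h_A(t)=(1+t)^nh_{S^!}(t)$, which proves (1).

(2) Put $\Lambda=\bigwedge V^\ast$. This is a right $H$-module algebra, with $(\phi\cdot h)(v)=\phi(h\cdot v)$ for $\phi\in V^\ast$. The relations of $A$ are those of $\Lambda$, those of $S^!$, and the relations orthogonal to (\ref{eq:mixed}), namely
\[
\phi\,\xi_j=-\sum_i\xi_i\,(\phi\cdot c_{ij}).
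\]
By induction on degrees, for homogeneous $\lambda\in\Lambda$ and $s\in S^!$ we have
\begin{equation}\label{eq:swap}
\lambda s=(-1)^{|\lambda||s|}s_0(\lambda\cdot s_1),\qquad s\lambda=(-1)^{|\lambda||s|}(\lambda\cdot\kappa(s_1))s_0.
\end{equation}
So both multiplication maps $S^!\ox\Lambda\to A$ and $\Lambda\ox S^!\to A$ are surjective. By (1) they are bijective.

Choose nonzero functionals $t_S$ on $S^!$ and $t_\Lambda$ on $\Lambda$ which vanish below the top degree, and define $t(s\lambda)=t_S(s)t_\Lambda(\lambda)$. To see that $t$ is a trace, it suffices to check that $t(xy)=t(yx)$ when $x$ is a generator and $y=s\lambda$ has the complementary bidegree.

First take $x=\phi\in V^\ast$, so that $|s|=e$ and $|\lambda|=n-1$. Since $s$ is coinvariant, (\ref{eq:swap}) gives
\[
t(\phi s\lambda)=(-1)^et(s\phi\lambda)=(-1)^{e+n-1}t(s\lambda\phi).
\]
Next take $x=\xi\in U^\ast$, so that $|s|=e-1$ and $|\lambda|=n$. Since $\lambda$ is invariant, (\ref{eq:swap}) and condition (c) give
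\[
t(s\lambda\xi)=(-1)^nt(s\xi\lambda)=(-1)^{n+e-1}t(\xi s\lambda).
\]
Both signs are positive, because $n+e$ is odd. So $t$ is a trace. Finally,
\[
t\big((s\lambda)(\lambda's')\big)=t(s's\lambda\lambda')=t_S(s's)t_\Lambda(\lambda\lambda').
\]
This is a perfect pairing between $S^!\ox\Lambda$ and $\Lambda\ox S^!$. Hence $t$ is nondegenerate.
\end{proof}

\section{Hochschild cohomology modulo nilpotence as a ring of invariants}
\label{sect:center}

We keep the notation of Section \ref{sect:smash}, with $B=R\ast S$. By Lemma \ref{lem:nil} our task is to find $\Zgr(B)$. We first dispose of the contributions from $S$, and then take invariants in what remains.

\subsection{Twisted sectors and invariants}
When $H=k\Gamma$ is a group algebra, the coaction on $S$ is a grading $S=\bigoplus_{g\in\Gamma}S^{(g)}$. Let $I_g\subset R$ be the ideal generated by the elements $(1-g)\cdot r$. Part (1) below is the degree $0$ case of the annihilation result in~\cite[\S 6]{negron}.

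\begin{lemma}\label{lem:sectors}
\begin{enumerate}
\item If $H=k\Gamma$, then the centralizer of $R$ in $B$ is
\[
HH^0(R,B)=\bigoplus_{g\in\Gamma}HH^0(R,Rg)\ox S^{(g)},
\]
and $I_g$ annihilates $HH^0(R,Rg)$. When $\Gamma$ acts faithfully on $V$, the centralizer is $R\ox S^{(1)}$.
\item Suppose the matrix coefficients $c_{ij}$ of $U$ generate $H$ as an algebra. Then an element of $R$ is central in $B$ if and only if it lies in $R^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As an $R$-bimodule, $B$ is the sum of the $Rg\ox S^{(g)}$. An element $rg$ commutes with $r'\in R$ exactly when $r\big((1-g)\cdot r'\big)=0$. If $g$ acts nontrivially then $I_g\neq 0$, and so $HH^0(R,Rg)=0$ because $R$ is a domain.

(2) We have $u_ir=\sum_j(c_{ij}\cdot r)u_j$. So $r$ commutes with every $u_i$ if and only if $c_{ij}\cdot r=\epsilon(c_{ij})r$ for all $i,j$.
\end{proof}

\begin{proposition}\label{prop:poly}
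Take $H=k\Gamma$ and $S$ as in Example \ref{ex:poly}, and suppose that $\Gamma$ acts faithfully on $V$. Then $B$ is a Noetherian domain of polynomial growth, and
\[
\Zgr(B)=\big(R^\Gamma[\zeta]\big)^\ev,\qquad\text{where }\zeta=z_0z_1\cdots z_r.
\]
\end{proposition}

\begin{proof}
The algebra $B$ is an iterated Ore extension of $R$ by automorphisms, and has the Hilbert series of a polynomial ring. This gives the first claim.

A monomial in the $z_i$ has trivial $\Gamma$-degree exactly when it is a power of $\zeta$. So the centralizer of $R$ is $R[\zeta]$, by Lemma \ref{lem:sectors}~(1). As $\zeta$ is central, Lemma \ref{lem:sectors}~(2) shows that the center of $B$ is $R^\Gamma[\zeta]$. The center and the graded center agree in even degrees, and in all degrees when $\chr k=2$. When $\chr k\neq 2$, an odd element of $\Zgr(B)$ has square zero, and hence vanishes.
\end{proof}

With the algebra of Example \ref{ex:free} we can accommodate any finitely generated cocommutative Hopf algebra, and no extra variable $\zeta$ appears.

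\begin{proposition}\label{prop:free}
Take $S$ as in Example \ref{ex:free}, and suppose that the matrix coefficients of $X\oplus X^\ast$ generate $H$ as an algebra. Then $\Zgr(B)=(R^H)^\ev$.
\end{proposition}

\begin{proof}
We first show that if $s\in S$ has degree $d>0$ and $sb=\pm bs$, then $s\in kb^d$. Multiplication by $b$, on either side, sends normal words injectively to normal words. Let $y$ be a normal word occurring in $s$. Then $by$ occurs in $sb$. So $y=y'b$ for some word $y'$, and $by'$ occurs in $s$. Repeating this $d$ times shows that $y=b^d$. The same argument applies to $b'$. Hence $0$ is the only element of positive degree in $S$ which commutes, up to sign, with both $b$ and $b'$.

The graded center of $B$ is spanned by elements which are homogeneous for both gradings. Let $z$ be such an element, and write $z=\sum_jr_js_j$ with the $r_j\in R$ linearly independent. The elements $b$ and $b'$ commute with $R$, since they are coinvariant. So each $s_j$ commutes with $b$ and $b'$ up to the sign $(-1)^{|z|}$. By the previous paragraph, $z\in R$.

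We now have both $zb=bz$ and $zb=(-1)^{|z|}bz$. Thus a nonzero $z$ has even degree, unless $\chr k=2$. In either case $z$ is central, and Lemma \ref{lem:sectors}~(2) gives $z\in(R^H)^\ev$. The same lemma gives the opposite inclusion.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{thm:realize}
Let $V$ have odd dimension $n$. Take $g_1,\dots,g_r\in\SL(V)$ and $\delta_1,\dots,\delta_q\in\mathfrak{sl}(V)$. Let $C\subset\Sym(V)$ be the subring of elements fixed by all $g_i$ and killed by all $\delta_j$. There is a local symmetric Koszul algebra $A$, of dimension $2^{n+1}(r+q+3)$, with the following properties.
\begin{enumerate}
\item $HH^\bullet(A)/\N\cong C^\ev$ and $[\N,\N]\subset\N$.
\item If $\chr k=p>0$ and $C$ lies in the $k$-span of the $p$-th powers in $\Sym(V)$, then $[\N,HH^\bullet(A)]\subset\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the Hopf algebra freely generated by $r$ invertible grouplike elements and $q$ primitive elements. It is cocommutative, and it acts on $V$ through the $g_i$ and $\delta_j$. The action on $\bigwedge^nV$ is trivial, and $R^H=C$.

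Let $X\subset H$ be spanned by $1$ and the $r+q$ generators. This is a left comodule under the comultiplication. The matrix coefficients of $X\oplus X^\ast$ span $X+\kappa(X)$, and so generate $H$. Form $S$ as in Example \ref{ex:free}, and take $B=R\ast S$ and $A=B^!$. We have $\dim S^!=2(r+q+3)$, and $n+2$ is odd. So $A$ is local, symmetric and Koszul of the stated dimension, by Proposition \ref{prop:sym}. Statement (1) now follows from Proposition \ref{prop:free} and Lemma \ref{lem:nil}~(1).

For (2) we must show that each graded derivation $D$ of $B$ kills $C^\ev$. Write $D=\sum_jD_j$, where $D_j$ is a graded derivation which raises the $S$-degree by $j$. Take $z\in C^\ev$. Graded derivations preserve the graded center, and the graded center has $S$-degree $0$. So $D(z)=D_0(z)$. Note that $D_0$ preserves $R$, which is the part of $B$ of $S$-degree $0$.

If $D_0$ has even degree, or if $p=2$, then $D_0$ restricts to an ordinary derivation of the commutative ring $R$. It therefore kills all $p$-th powers, and $D_0(z)=0$. If $D_0$ has odd degree and $p\neq 2$, then
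\[
D_0(v^2)=D_0(v)v-vD_0(v)=0\qquad\text{for all }v\in V.
\]
The squares $v^2$ generate $R^\ev$, so again $D_0(z)=0$. Now apply Lemma \ref{lem:nil}~(2).
\end{proof}

\section{Consequences for the finite generation conjectures}
\label{sect:counter}

In this section $k$ is not algebraic over a finite field. We fix $m$, $\mathfrak a$ and $T$ as in Theorem \ref{thm:nagata}, along with a basis $a^{(1)},\dots,a^{(r)}$ of $\mathfrak a$.

In positive characteristic the $u(a^{(i)})$ generate a finite group, so they cannot detect $T$. We correct this by adjoining one diagonal matrix.

\begin{lemma}\label{lem:group}
There are a vector space $V$ of odd dimension $n\geq 3$ and a finitely generated subgroup $\Gamma\subset\SL(V)$ such that $\Sym(V)^\Gamma$ is not finitely generated.
\end{lemma}

\begin{proof}
By our hypothesis on $k$, there is an element $\lambda\in k^\times$ of infinite order. Let $V$ have the basis $x_1,\dots,x_m,y_1,\dots,y_m,w_1,w_2,w_3$, and let each $u(a)$ fix the $w_j$. Define $\tau\in\SL(V)$ by
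\[
x_i\mapsto x_i,\quad y_i\mapsto\lambda y_i,\quad w_1\mapsto\lambda^{-1}w_1,\quad w_2\mapsto\lambda^{1-m}w_2,\quad w_3\mapsto w_3.
\]
Let $\Gamma$ be generated by $\tau$ and the $u(a^{(i)})$.

We have $\tau^{-1}u(a)\tau=u(\lambda a)$. So $\Gamma$ contains $u(\sum_i\lambda^{j_i}a^{(i)})$ for all integers $j_1,\dots,j_r$. These vectors are Zariski dense in $\mathfrak a$. Hence
\[
\Sym(V)^\Gamma=T[w_1,w_2,w_3]^\tau.
\]
Since $\tau$ normalizes $u(\mathfrak a)$, it preserves $T$. Thus $T=\bigoplus_dT_d$ is graded by the degree in the $y_i$, and $T_dw_1^d\subset\Sym(V)^\Gamma$. Setting $w_1=1$ and $w_2=w_3=0$ therefore gives a surjection of algebras $\Sym(V)^\Gamma\to T$. As $T$ is not finitely generated, neither is $\Sym(V)^\Gamma$.
\end{proof}

\begin{theorem}\label{thm:counter}
Suppose $k$ is not algebraic over a finite field. There is a finite dimensional local symmetric Koszul algebra $A$ such that $HH^\bullet(A)/\N$ is not finitely generated and $[\N,\N]\subset\N$. One can further arrange that
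\begin{enumerate}
\item if $\chr k=0$, then $\Ext^\bullet_A(k,k)$ is a Noetherian domain of polynomial growth;
\item if $\chr k=p>0$, then $[\N,HH^\bullet(A)]\subset\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $V$ be spanned by the $x_i$ and $y_i$. If $r$ is odd, add one further basis vector, fixed by all $u(a)$. Then $n+r+1$ is odd, where $n=\dim V$.

Let $\Gamma\subset\SL(V)$ be generated by the $g_i=u(a^{(i)})$. As $\chr k=0$, this group is free abelian on the $g_i$, and it is Zariski dense in $u(\mathfrak a)$. So $R^\Gamma$ is either $T$ or a polynomial ring over $T$.

Take $S$ as in Example \ref{ex:poly}, $B=R\ast S$ and $A=B^!$. By Proposition \ref{prop:sym}, $A$ is local, symmetric and Koszul. By Proposition \ref{prop:poly}, $\Ext_A^\bullet(k,k)\cong B^{op}$ is a Noetherian domain of polynomial growth. The same proposition and Lemma \ref{lem:nil} give $[\N,\N]\subset\N$ and
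\[
HH^\bullet(A)/\N\cong\big(R^\Gamma[\zeta]\big)^\ev.
\]
The domain $R^\Gamma[\zeta]$ surjects onto $T$, so it is not finitely generated. By Lemma \ref{lem:even}, neither is its even part.

(2) Take $V$ and $\Gamma$ from Lemma \ref{lem:group}, and let $v_1,\dots,v_n$ be a basis of $V$. We apply Theorem \ref{thm:realize} to a finite generating set of $\Gamma$ and to the derivations $v_i\,\partial/\partial v_j$ with $i\neq j$.

A polynomial is killed by these derivations exactly when all of its partial derivatives vanish. So the ring $C$ of Theorem \ref{thm:realize} is
\[
C=k[v_1^p,\dots,v_n^p]^\Gamma,
\]
and both conclusions of that theorem apply.

Let $k'$ denote $k$, viewed as an extension of itself through the Frobenius map. The map
\[
k'\ox R\to k[v_1^p,\dots,v_n^p],\qquad \alpha\ox f\mapsto\alpha f^p,
\]
is a $\Gamma$-equivariant isomorphism of $k'$-algebras. Invariants commute with extension of the base field, so $C\cong k'\ox R^\Gamma$. Finite generation descends along field extensions. Hence $C$ is not finitely generated, and by Lemma \ref{lem:even} neither is $HH^\bullet(A)/\N\cong C^\ev$.
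\end{proof}

\begin{remark}\label{rem:left}
In characteristic $0$, no local Koszul algebra can give a counterexample for the strong closure. Indeed, the Euler derivation defines a class in $\N$, and its bracket with a degree $d$ element of $HH^\bullet(A)/\N$ is $\pm d$ times that element. So the strong closure contains all classes of positive degree. We do not know what happens for ungraded algebras.

The restriction on $k$ is also inherent in our method. Over a field algebraic over $\mathbb F_p$, every finitely generated subgroup of $\SL(V)$ is finite.
\end{remark}

\section{An application to Batalin--Vilkovisky structures}
\label{sect:BV}

The field $k$ is now arbitrary. A {\it generator} for the Gerstenhaber bracket on $HH^\bullet(A)$ is a linear operator $\Delta$ of degree $-1$ such that
\begin{equation}\label{eq:BV}
[x,y]=\pm\big(\Delta(x\cup y)-\Delta(x)\cup y-(-1)^{|x|}x\cup\Delta(y)\big)
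\end{equation}
for all homogeneous $x$ and $y$. The outer sign depends on the degrees and on one's conventions, and will not matter. A Batalin--Vilkovisky operator is a generator with square zero.

\subsection{A unipotent twist of the exterior algebra}
Take $n=2$ if $\chr k\neq 2$, and $n=3$ if $\chr k=2$. So $n\neq 0$ in $k$. Let $\Lambda$ be the exterior algebra on $v_1,\dots,v_n$. Define an automorphism $g$, and degree preserving derivations $Y$ and $D$, by
\[
g(v_2)=v_2+v_1,\qquad Y(v_2)=v_2,\qquad D(v_2)=v_1.
\]
Here $g$ fixes the other generators, while $Y$ and $D$ kill them. By checking on generators one finds that $gD=Dg$ and
\begin{equation}\label{eq:conj}
g^iYg^{-i}=Y+iD\qquad\text{for all }i\in\mathbb Z.
\end{equation}
In particular $D=-(1-g)\cdot Y$, and this element is $g$-invariant.

Let $A$ be the Zhang twist of $\Lambda$ by $g$~\cite{zhang}. This is the graded space $\Lambda$ with the product
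\[
a\star b=a\,g^{|a|}(b).
\]
It is a local algebra of dimension $2^n$. The pairings $A_i\ox A_{n-i}\to A_n$ are perfect, so $A$ is Frobenius. For $n=2$ we have
\[
A=k\langle v_1,v_2\rangle/(v_1^2,\ v_1v_2+v_2v_1,\ v_2^2-v_2v_1).
\]
Since $D$ preserves degrees and commutes with $g$, it is a derivation of $A$. We also have the Euler derivation $\theta(a)=|a|a$.

The Euler class records the exponent of $g$ in the product $\star$. The next lemma says that it is annihilated by $(1-g)\cdot Y$, just as a twisted sector is in~\cite{negron}.

\begin{lemma}\label{lem:product}
We have $\theta\cup D=0$ in $HH^2(A)$.
\end{lemma}

\begin{proof}
Regard $Y$ as a Hochschild $1$-cochain on $A$. Take $a,b\in A$ with $|a|=i$. Using that $Y$ is a derivation of $\Lambda$, and then (\ref{eq:conj}), we compute
\[
\begin{array}{rl}
a\star Y(b)-Y(a\star b)+Y(a)\star b&=a\,(g^iY-Yg^i)(b)\\
&=i\,a\,Dg^i(b)\\
&=\theta(a)\star D(b).
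\end{array}
\]
So $\theta\cup D$ is a coboundary.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{thm:BV}
For the Frobenius algebra $A$ above, the Gerstenhaber bracket on $HH^\bullet(A)$ has no generator. In particular, $HH^\bullet(A)$ has no compatible Batalin--Vilkovisky structure.
\end{theorem}

\begin{proof}
Suppose $\Delta$ is a generator. We do not assume that it respects the internal grading. Write
\[
\Delta(\theta)=\alpha+z,\qquad\Delta(D)=\beta+z',
\]
where $\alpha,\beta\in k$ and $z,z'$ are central elements in $\bigoplus_{i>0}A_i$.

Let $s$ span $A_n$. This element is central, and it is annihilated on both sides by all elements of positive degree. So $\theta\cup s=0$, while $[\theta,s]=\pm\theta(s)=\pm ns$. Also $\Delta(s)=0$, since $s\in HH^0(A)$. Applying (\ref{eq:BV}) to the pair $(\theta,s)$ gives $ns=\pm\alpha s$. Hence $\alpha=\pm n\neq 0$.

Next, $[\theta,D]=0$ because $D$ preserves degrees, and $\theta\cup D=0$ by Lemma \ref{lem:product}. Applying (\ref{eq:BV}) to the pair $(\theta,D)$ gives
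\[
(\alpha+z)\cup D=\theta\cup(\beta+z')\qquad\text{in }HH^1(A).
\]
The space $HH^1(A)$ inherits an internal grading from $A$. Taking components of internal degree $0$, we find that $\alpha D-\beta\theta$ is an inner derivation of degree $0$. Since $A_0=k$, the only such derivation is $0$. Evaluating at $v_2$ gives $\alpha v_1=\beta v_2$. Thus $\alpha=0$, a contradiction.
\end{proof}

\end{document}
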